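\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\def\R{\mathbb R}
\def\S{\mathbb S}
\def\M{\mathcal M}
\def\D{\mathcal D}
\def\ve{\varepsilon}
\def\Ex{\operatorname{Ex}}
\def\dist{\operatorname{dist}}
\def\Lip{\operatorname{Lip}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Energy Gaps of Sequences and Smale's Seventh Problem]{Energy Gaps of Greedy and General Sequences, and a Subexponential Algorithm for Smale's Seventh Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greedy sequences on the sphere $\S^d$ are known to reproduce the order of the second term of the minimal Riesz $s$-energy when $0<s<d$. We prove that they are not asymptotically optimal at this order, and that no other sequence is. For all $d\ge2$ and $s>-2$, the energy of the first $N$ points of any infinite sequence exceeds the minimum by a fixed multiple of $N^{1+s/d}$ for most $N$. The same holds for the Green energy on every closed manifold, even if a bounded number of points may be moved at each step. In particular, no construction of this kind solves Smale's seventh problem. In the positive direction, we compute configurations whose energy is within any fixed negative power of $N$ of the minimum in time $\exp(O(N^{1-1/d}\log^{d+2}N))$. This gives a subexponential algorithm for the problems of Smale and Thomson.
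\end{abstract}

\maketitle

\section{Introduction}

Let $\omega_N=\{x_1,\dots,x_N\}$ be a configuration of $N$ points, repetitions allowed, on the unit sphere $\S^d\subset\R^{d+1}$. Given a symmetric, lower semi-continuous kernel $K$, put
$$
E_K(\omega_N):=\sum_{i\ne j}K(x_i,x_j),\qquad \mathcal E_K(N):=\min_{\omega_N}E_K(\omega_N).
$$
We measure the quality of a configuration by its \emph{excess}
$$
\Ex_K(\omega_N):=E_K(\omega_N)-\mathcal E_K(N).
$$
Our main examples are the Riesz kernels
$$
K_s(x,y):=\begin{cases}\frac1s\|x-y\|^{-s},& s\ne0,\\ -\log\|x-y\|,& s=0,\end{cases}
$$
with $s>-2$, for which we write $E_s$, $\mathcal E_s$ and $\Ex_s$.

For $s<d$, let $I_s$ be the mean value of $K_s$ on $\S^d\times\S^d$. If $s\neq 0$, then $\mathcal E_s(N)-I_sN^2$ has exact order $N^{1+s/d}$, while $\mathcal E_0(N)=I_0N^2-\frac1dN\log N+O(N)$. For $s>d$, the minimal energy itself has order $N^{1+s/d}$. We refer to \cite{BHS} for these facts. Thus $N^{1+s/d}$ is the order at which the local arrangement of the points matters, and we call a family $\{\omega_N\}$ \emph{asymptotically optimal} if $\Ex_s(\omega_N)=o(N^{1+s/d})$.

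\subsection{Greedy and General Sequences}

An infinite sequence $\{x_n\}_{n=1}^\infty$ produces nested configurations $\omega_N=\{x_1,\dots,x_N\}$. The sequence is \emph{greedy} if each $x_{N+1}$ minimizes the potential $\sum_{j\le N}K(\cdot,x_j)$. Such sequences are much easier to compute than optimal configurations, and the basic question about them is how much energy is lost.

Bilyk, Mastrianni, Matzke, and Steinerberger \cite{BMMS} proved that the second term of the greedy energy has the optimal order for $0<s<d$. Bilyk, Kryvonos, Matzke, and Saff \cite{BKMS} derived bounds of this type from well-separation, for $d-2\le s<d$ and for the Green kernel of the sphere. These results leave open whether greedy sequences are asymptotically optimal.

In dimension one, much more is known. L\'opez Garc\'ia and Saff \cite{LS} showed that for $s>1$ no sequence on a rectifiable Jordan arc or curve is asymptotically optimal. On the circle, the greedy energy can be computed from the binary expansion of $N$, and its normalized second term oscillates; see L\'opez-Garc\'ia and Wagner \cite{LW}, who also posed conjectures about general sequences, and \cite{LM}. These arguments use the linear ordering of the points. In higher dimensions, the closest result known to us is the lower bound of Pronzato and Zhigljavsky \cite{PZ} for the mesh ratio of nested configurations, which does not concern energy.

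\subsection{Energy Gap for Riesz Kernels}

Our first main result says that two nested configurations of nearby sizes cannot both be close to optimal.

\begin{theorem}\label{thm:Riesz}
Let $d\ge1$ and $s>-2$, with $(d,s)\ne(1,-1)$. There is $\ve_0=\ve_0(s,d)>0$ such that the following hold for all configurations $\omega_N\subset\omega_{N+k}$ on $\S^d$.

\noindent (i) If $s<d$, there are $c,p>0$, depending only on $s$ and $d$, such that
\begin{equation}\label{eq:gap}
\Ex_s(\omega_N)+\Ex_s(\omega_{N+k})\ge c\Big(\frac kN\Big)^pN^{1+\frac sd},\qquad 1\le k\le\ve_0N.
\end{equation}
When $s\ge0$ and $d-s$ is an even integer, one can take $p=2$.

\noindent (ii) If $s\ge d$, then for every $\ve\in(0,\ve_0)$ there are $c,N_0>0$, depending only on $\ve$, $s$ and $d$, such that
$$
\Ex_s(\omega_N)+\Ex_s(\omega_{N+k})\ge cN^{1+\frac sd},\qquad \ve N\le k\le\ve_0N,\quad N\ge N_0.
$$
\end{theorem}

\begin{corollary}\label{cor:Riesz}
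Let $d,s$ be as in Theorem \ref{thm:Riesz}. For every $\theta>0$ there is $\eta=\eta(\theta,s,d)>0$ such that, for every infinite sequence on $\S^d$, the set
$$
\{N:\ \Ex_s(\omega_N)\le\eta N^{1+s/d}\}
$$
has upper density at most $\theta$. In particular, every sequence, greedy or not, satisfies
\begin{equation}\label{eq:limsup}
\limsup_{N\to\infty}\frac{E_s(\omega_N)-\mathcal E_s(N)}{N^{1+s/d}}\ge c_{s,d}>0.
\end{equation}
\end{corollary}

For $0<s<d$, greedy sequences have excess $O(N^{1+s/d})$ by \cite{BMMS}, so the order in \eqref{eq:limsup} is sharp. On the circle, the sets of $2^j$-th roots of unity are nested and optimal. Hence some restriction on $k/N$ is needed in Theorem \ref{thm:Riesz}, and the upper limit in \eqref{eq:limsup} cannot in general be replaced by a lower limit. By Stolarsky's invariance principle \cite{Sto}, the case $s=-1$ shows that on $\S^d$, $d\ge2$, the $L^2$ spherical cap discrepancy of any sequence exceeds the optimal one by a fixed factor infinitely often.

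For $s=0$ and $d=2$, the coefficient of $N$ in $\mathcal E_0(N)$ exists by \cite{BS}, and its value has recently been announced in \cite{OAI,MS}. We do not use these results. Our proof requires no knowledge of the optimal constants or of the structure of minimizers, both of which are unknown in most dimensions.

\subsection{Green Energy}

Let $\M$ be a closed connected smooth Riemannian manifold of dimension $d\ge2$ and volume $V$, and let $\Delta=\operatorname{div}\nabla$. The Green function $G$ is the symmetric kernel with mean zero satisfying $-\Delta G(\cdot,y)=\delta_y-V^{-1}$. Energy and excess on $\M$ are defined as before, and the corresponding exponent is $s=d-2$. For this kernel the configurations need not be nested.

\begin{theorem}\label{thm:Green}
There are $c,\ve_0>0$, depending only on $\M$, with the following property. Let $1\le k\le\ve_0N$, and suppose that the configurations $\omega_N$ and $\omega_{N+k}$ on $\M$ satisfy
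$$
|\omega_N\setminus\omega_{N+k}|\le c\,k\,(N/k)^{\frac1{d+1}}.
$$
Then
$$
\Ex_G(\omega_N)+\Ex_G(\omega_{N+k})\ge c\Big(\frac kN\Big)^2N^{2-\frac2d}.
$$
\end{theorem}

\begin{corollary}\label{cor:Green}
Let $\{\omega_N\}$ be configurations on $\M$ with $\sup_N|\omega_N\setminus\omega_{N+1}|<\infty$. Then the conclusions of Corollary \ref{cor:Riesz} hold for $\Ex_G$, with $s=d-2$ and with constants depending on $\M$ and on this supremum. If $\M=\S^2$, then for each fixed $C$ the inequality $\Ex_0(\omega_N)\le C\log N$ holds for only $O(\sqrt{n\log n})$ values of $N\le n$.
\end{corollary}

\subsection{Computation of Near-optimal Configurations}

Smale's seventh problem \cite{Sma} asks for an algorithm that, in time polynomial in $N$, produces $\omega_N\subset\S^2$ with $\Ex_0(\omega_N)\le C\log N$. The minimization of $E_1$ on $\S^2$ is Thomson's problem. By Corollary \ref{cor:Green}, Smale's accuracy cannot be reached by adding points one at a time, however much computation is spent on each of them.

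Beltr\'an \cite{Bel} showed that this accuracy is attained by rational points of small bit length, and hence by an exhaustive search in time $\exp(O(N\log N))$. We know of no faster algorithm. Known fast constructions have a much larger error. For instance, the linear-time method of \cite{Kab} comes within $O(N^{2/3})$ of the triangular lattice prediction, under a locality assumption. Our second main result lowers the running time to $\exp(O(\sqrt N\log^4N))$.

\begin{theorem}\label{thm:alg}
Fix $d\ge2$, a rational $s>-2$, and a positive integer $a$. There is a deterministic Turing machine which, given $N\ge2$, outputs a set $\omega_N\subset\S^d$ of $N$ distinct points with rational coordinates such that
$$
E_s(\omega_N)\le\mathcal E_s(N)+N^{-a},
$$
and which runs in time at most $\exp\big(CN^{1-1/d}(\log N)^{d+2}\big)$, where $C=C(s,d,a)$.
\end{theorem}

This bound is not polynomial, so Smale's problem itself remains open.

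In Section \ref{sec:distribution} we collect the distribution properties of configurations with small excess. Section \ref{sec:gap} contains the proofs of Theorems \ref{thm:Riesz} and \ref{thm:Green} and of their corollaries. Section \ref{sec:alg}, which can be read independently, proves Theorem \ref{thm:alg}.

\section{Distribution Properties of Near-optimal Configurations}\label{sec:distribution}

In Sections \ref{sec:distribution} and \ref{sec:gap} we treat two settings together. In the Riesz case, $\M=\S^d$ and $K=K_s$, with $d,s$ as in Theorem \ref{thm:Riesz}. In the Green case, $K=G$ and $s=d-2$. We drop the subscript $K$, and we write $\sigma$ for the normalized volume, $\varrho$ for the geodesic distance, and $B(x,r)$ for open geodesic balls. Unless stated otherwise, the positive constants $c,C$ depend only on $\M$ and $K$. We always put
$$
h:=N^{-1/d},\qquad\text{so that}\qquad N^{1+s/d}=Nh^{-s}.
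$$

\begin{lemma}\label{lem:equi}
For every $\delta\in(0,1)$ there are $R(\delta)\ge1$, $\eta(\delta)\in(0,1]$, and $N(\delta)$ such that the following holds. If $N\ge N(\delta)$ and $\Ex(\omega_N)\le\eta(\delta)Nh^{-s}$, then for every Lipschitz function $\phi$,
\begin{equation}\label{eq:equi}
\Big|\frac1N\sum_{j=1}^N\phi(x_j)-\int\phi\,d\sigma\Big|\le\delta\|\phi\|_\infty+R(\delta)\,h\Lip\phi .
\end{equation}
If $s<d$, one can take $R(\delta)=C\delta^{-2/(d-s)}$, $\eta(\delta)=1$, and $N(\delta)=C$.
\end{lemma}

\begin{lemma}\label{lem:pairs}
Let $s\ge0$, $N\ge C$, and $\Ex(\omega_N)\le Nh^{-s}$. For $0<u<\frac12$, the number of pairs $i\ne j$ with $\varrho(x_i,x_j)\le uh$ is at most $CN/\log(1/u)$.
\end{lemma}

The proofs use the classical method of smoothing the kernel; compare \cite{Wag,Ste}. To obtain \eqref{eq:equi}, we use the following observation. Let $q(x,y)\ge0$ be symmetric with $\int q(x,y)\,d\sigma(y)=1$, and put $f=\frac1N\sum_jq(\cdot,x_j)$. Then the left side of \eqref{eq:equi} is at most
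\begin{equation}\label{eq:smoothing}
\|f-1\|_{L^1(\sigma)}\|\phi\|_\infty+\Lip\phi\cdot\sup_x\int\varrho(x,y)q(x,y)\,d\sigma(y).
\end{equation}

\subsection{Proof of Lemmas \ref{lem:equi} and \ref{lem:pairs} for $s\le d$}

In the Green case, let $p_t$ be the heat kernel with respect to $\sigma$, and let $w(t)=V^{-1}$. In the Riesz case, put
$$
p_t(x,y)=\frac{e^{-\|x-y\|^2/t}}{Z_t},\qquad Z_t=\int e^{-\|x-y\|^2/t}d\sigma(y),\qquad w(t)=\frac{Z_t\,t^{-1-s/2}}{2\Gamma(1+s/2)}.
$$
In both cases $p_t$ is positive and has integral one in each variable, and $p_t-1$ is positive definite. The kernel $\int_1^\infty(p_t-1)w\,dt$ is smooth. For $0<t\le1$ we have $w(t)\asymp t^{(d-s)/2-1}$ and
\begin{equation}\label{eq:gauss}
|\nabla_x^i\nabla_y^jp_t(x,y)|\le C_{i,j}\,t^{-\frac{d+i+j}2}e^{-c\varrho(x,y)^2/t},\qquad p_t(x,y)\ge ct^{-\frac d2}\ \text{ if }\varrho(x,y)\le\sqrt t .
\end{equation}
For the heat kernel these bounds are standard, see \cite{BGV,CLY}.

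Up to an additive constant, $K=S+T$, where
$$
S=\int_0^{h^2}p_t\,w\,dt\ge0,\qquad T=\int_{h^2}^\infty(p_t-1)\,w\,dt.
$$
In the Riesz case this is checked by differentiating in $\|x-y\|$. The kernel $T$ is positive definite and has mean zero in each variable.

The oscillation of $x\mapsto T(x,x)$ is at most $Ch^{-s}$. Indeed, this function is constant in the Riesz case. In the Green case we use \eqref{eq:gauss} if $d\ge3$, and the expansion $p_t(x,x)=V/(4\pi t)+O(1)$ if $d=2$. Consequently, the functional
$$
F(\omega_N):=\sum_{i\ne j}S(x_i,x_j)+\sum_{i,j}T(x_i,x_j)
$$
satisfies
\begin{equation}\label{eq:Fcompare}
F(\omega_N)\le F(\omega_N')+\Ex(\omega_N)+CNh^{-s}
\end{equation}
for every $N$-point configuration $\omega'_N$.

We claim that some $\omega_N'=\{z_1,\dots,z_N\}$ has $F(\omega_N')\le CNh^{-s}$. By \cite{GL}, for $N\ge C$ there is a partition of $\M$ into sets $D_1,\dots,D_N$ of measure $1/N$, each containing a ball of radius $ch$ and contained in a ball of radius $Ch$.

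If $s<d$, take all $z_i,z_i'\in D_i$ independent and uniformly distributed. Then
$$
\mathbb E\sum_{i\ne j}S(z_i,z_j)\le N^2\int_0^{h^2}w\,dt\le CNh^{-s}.
$$
We have $\mathbb E\sum_{i,j}T(z_i,z_j')=0$, and $|\nabla_x\nabla_yT|\le Ch^{-s-2}$ by \eqref{eq:gauss}. Therefore
$$
\mathbb E\sum_{i,j}T(z_i,z_j)=\frac12\sum_i\mathbb E\big[T(z_i,z_i)+T(z_i',z_i')-2T(z_i,z_i')\big]\le CNh^{-s}.
$$

If $s=d$, let the $z_i$ be the centers of the inner balls. They are $ch$-separated, so \eqref{eq:gauss} gives $\sum_{i\ne j}S(z_i,z_j)\le CNh^{-s}$. Each measure $\nu_i=\delta_{z_i}-N\sigma|_{D_i}$ has mass zero and a support of diameter at most $Ch$. Hence, for $h^2\le t\le1$,
$$
\sum_{i,j}\big(p_t(z_i,z_j)-1\big)=\sum_{i,j}\iint p_t\,d\nu_i\,d\nu_j\le Ch^2t^{-\frac d2-1}\sum_{i,j}e^{-c\varrho(z_i,z_j)^2/t}\le CN^2\frac{h^2}t.
$$
Integrating against $w(t)\asymp1/t$ gives $\sum_{i,j}T(z_i,z_j)\le CN^2=CNh^{-s}$. The claim follows.

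Now suppose that $\Ex(\omega_N)\le Nh^{-s}$. By \eqref{eq:Fcompare}, each of the two nonnegative sums in $F(\omega_N)$ is at most $CNh^{-s}$. If $s\ge0$ and $\varrho(x,y)\le uh$, then
$$
S(x,y)\ge c\int_{u^2h^2}^{h^2}t^{-1-s/2}dt\ge ch^{-s}\log(1/u).
$$
This proves Lemma \ref{lem:pairs}.

For Lemma \ref{lem:equi}, let $2\le R\le1/h$ and put
$$
m_R=\int_{h^2}^{R^2h^2}w\,dt,\qquad q=\frac1{m_R}\int_{h^2}^{R^2h^2}p_t\,w\,dt.
$$
The supremum in \eqref{eq:smoothing} is at most $CRh$. The integral operator with kernel $q$ has its spectrum in $[0,1]$, so it dominates its own square. Thus
$$
\|f-1\|_{L^2(\sigma)}^2\le\frac1{N^2}\sum_{i,j}\big(q(x_i,x_j)-1\big)\le\frac1{N^2m_R}\sum_{i,j}T(x_i,x_j)\le\frac{Ch^{d-s}}{m_R}.
$$
The right side is at most $CR^{s-d}$ if $s<d$, and at most $C/\log R$ if $s=d$. Choose $R\geq 2$ so that this bound is at most $\delta^2$, and take $R(\delta)=CR$. If this $R$ exceeds $1/h$, then \eqref{eq:equi} is trivial, since its left side is at most $\operatorname{diam}(\M)\Lip\phi$. \qed

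\subsection{Proof of Lemmas \ref{lem:equi} and \ref{lem:pairs} for $s>d$}

Here $E(\omega_N)\le CNh^{-s}$, so there are at most $Cu^sN$ pairs at distance at most $uh$. This gives Lemma \ref{lem:pairs}.

For Lemma \ref{lem:equi} we use the theorem of Hardin and Saff \cite{HS}. There is $C_{s,d}\in(0,\infty)$ such that, when $A$ is $\S^d$ or the closed unit ball $\mathbb B^d\subset\R^d$, the minimal $n$-point energy on $A$ is asymptotic to $C_{s,d}|A|^{-s/d}n^{\gamma}$. Here $\gamma=1+s/d$ and $|A|$ is the $d$-dimensional volume.

Fix $\theta\in(0,\frac12)$, and let $r=Rh$. Put $v=\sigma(B(x,r))$, $n(x)=|\omega_N\cap B(x,r)|$, and $q(x,y)=v^{-1}\mathbf 1_{\{\varrho(x,y)<r\}}$, so that $f=n/(Nv)$. The exponential map of the sphere is $1$-Lipschitz. Therefore, with a constant $C_\theta$,
$$
vE(\omega_N)\ge\int E\big(\omega_N\cap B(x,r)\big)\,d\sigma(x)\ge r^{-s}\int\Big((1-\theta)C_{s,d}|\mathbb B^d|^{-s/d}n^{\gamma}-C_\theta\Big)d\sigma .
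$$
For fixed $R$ we have $v\sim|\mathbb B^d|r^d/|\S^d|$ as $N\to\infty$. If $\Ex(\omega_N)\le\eta N^\gamma$, it follows that
$$
(1-\theta)\int f^\gamma d\sigma\le1+C\eta+CC_\theta R^{-s-d}+o(1).
$$
Taking $R$ large, $\eta$ small, and $N$ large, we obtain $\int f^\gamma d\sigma\le1+3\theta$. Also $\int f\,d\sigma=1$, and
$$
f^\gamma-1-\gamma(f-1)\ge c\min\{|f-1|,|f-1|^2\}.
$$
Hence $\|f-1\|_{L^1(\sigma)}\le\delta$ when $\theta$ is small enough, and \eqref{eq:smoothing} gives \eqref{eq:equi}. \qed

\section{Proof of Theorems \ref{thm:Riesz} and \ref{thm:Green}}\label{sec:gap}

The idea is as follows. If two configurations $X\subset Z$ are both nearly in equilibrium, then the potential of the added points has a very small gradient at most points of $X$. Away from the added points this potential is close to a polynomial, and that polynomial must then be nearly constant. This contradicts a strict differential inequality satisfied by the kernel. To make the argument quantitative, we move groups of common points one way in $X$ and the opposite way in $Z$.

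\subsection{A Differential Inequality for the Kernel}

For $i+j\ge1$ and $x\neq y$,
\begin{equation}\label{eq:Kder}
|\nabla_x^i\nabla_y^jK(x,y)|\le C_{i,j}\,\varrho(x,y)^{-s-i-j}.
\end{equation}
This follows by direct differentiation in the Riesz case, and by integrating \eqref{eq:gauss} in $t$ in the Green case. Let $m$ be the least positive integer with $s+2m\ge d$, and put
$$
\beta:=s+2m .
$$

\begin{lemma}\label{lem:operator}
There is a linear differential operator $\D$ of order $2m$ on $\M$, with smooth coefficients and $\D1=0$, such that for $x\ne y$
$$
\D_xK(x,y)\ge\begin{cases}\varrho(x,y)^{-\beta},&\beta>d,\\ 1,&\beta=d.\end{cases}
$$
In the Green case, $\beta=d$ and $\D_xK(x,y)=1$.
\end{lemma}

\begin{proof}
In the Green case take $\D=V\Delta$. On the sphere, write $\rho=\|x-y\|$. For every $b$,
\begin{equation}\label{eq:LapK}
\Delta_xK_b=\rho^{-b-2}\Big[(b+2-d)\Big(1-\frac{\rho^2}4\Big)+d\,\frac{\rho^2}4\Big].
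\end{equation}
Put $\gamma_b=b(2d-2-b)/4$. For $b>-2$, formula \eqref{eq:LapK} gives
$$
(\Delta-\gamma_b)K_b=(b+2-d)(b+2)K_{b+2}+\text{const}.
$$
The coefficient on the right is nonzero for $b=s,s+2,\dots,s+2m-4$, by the choice of $m$. Therefore
$$
\Delta\prod_{j=0}^{m-2}(\Delta-\gamma_{s+2j})\,K_s
$$
is a nonzero multiple of $\Delta K_{\beta-2}$; the product is empty if $m=1$. If $\beta>d$, then $\Delta K_{\beta-2}\ge\min\{\beta-d,d\}\rho^{-\beta}$ by \eqref{eq:LapK}. If $\beta=d$, then $d\ge2$ because $(d,s)\ne(1,-1)$, and $\Delta K_{\beta-2}=\frac d4\rho^{2-d}\ge c$. A constant multiple of the displayed operator has the required properties.
\end{proof}

\subsection{Local Moves with Prescribed Moments}\label{sec:moves}

We move small groups of points while prescribing their moments, so that distant groups interact weakly. Local matching of moments is a familiar device in the construction of well-distributed sets, see e.g.\ \cite{BL}.

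Let $\Pi$ be the space of polynomials on $\R^d$ of degree at most $2m$ that vanish at $0$. Fix a product grid $a_1,\dots,a_J$ in $\{|b|<\frac12\}$ with $2m$ nodes in each coordinate. If $P\in\Pi$ and $\nabla P(a_i)=0$ for all $i$, then $P=0$. Hence the map
$$
\Phi:(\R^d)^J\to\Pi^*,\qquad \Phi(b)(P)=\sum_{i=1}^JP(b_i),
$$
is a submersion at $(a_1,\dots,a_J)$. By the implicit function theorem, there are $\kappa\in(0,\frac14)$ and a smooth map $\Psi(b,\xi)$, defined near the set $\{\max_i|b_i-a_i|\le\kappa,\ |\xi|\le\kappa\}$, such that
$$
\Psi(b,0)=b,\qquad\Phi(\Psi(b,\xi))=\Phi(b)+\xi,\qquad|\Psi_i(b,\xi)|<1 .
$$
We take $\kappa$ so small that the balls $\{|b-a_i|\le\kappa\}$ are disjoint.

Let $z\in\M$ and $0<r\le r_0$, where $r_0$ is a small constant. Identify $T_z\M$ isometrically with $\R^d$, and put $\chi(b)=\exp_z(rb)$. Define $\xi_z\in\Pi^*$ by
$$
\xi_z(P)=r^{2m}\,\D(P\circ\chi^{-1})(z).
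$$
Since $\D$ has order $2m$, we have $|\xi_z|\le C$.

Suppose that we are given points $x_i=\chi(b_i)$ with $|b_i-a_i|\le\kappa$, $1\le i\le J$. For $|t|\le c$ set
$$
x_i(t)=\chi\big(\Psi_i(b,t\xi_z)\big)\in B(z,r),\qquad \nu_z^t(g)=\sum_{i=1}^J\big(g(x_i(t))-g(x_i)\big).
$$
The curves $x_i(t)$ have velocity and acceleration at most $Cr$. We regard $\nu_z^t$ as a signed measure.

\begin{lemma}\label{lem:moves}
There is a constant $C_0$ such that, if $\varrho(z,y)\ge2r$ and $g=K(\cdot,y)$, then
\begin{align}
\big|\nu_z^t(g)-t\,r^{2m}\D g(z)\big|&\le C_0|t|\,r^{-s}\Big(\frac r{\varrho(z,y)}\Big)^{\beta+1},\label{eq:first}\\
\big|\nu_z^t(g)+\nu_z^{-t}(g)\big|&\le C_0\,t^2r^{-s}\Big(\frac r{\varrho(z,y)}\Big)^{\beta+1}.\label{eq:second}
\end{align}
If $\nu_{z'}^{t'}$ is another such move with $\varrho(z,z')\ge4r$, then
\begin{equation}\label{eq:cross}
\Big|\iint K\,d\nu_z^t\,d\nu_{z'}^{t'}\Big|\le C_0|tt'|\,r^{-s}\Big(\frac r{\varrho(z,z')}\Big)^{\beta+2m}.
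\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be any smooth function on $B(z,r)$. Write $g\circ\chi=g(z)+P+H$, where $g(z)+P$ is the Taylor polynomial of degree $2m$ at $0$. On the unit ball,
$$
|\nabla H|+|\nabla^2H|\le C[g],\qquad\text{where}\quad[g]:=r^{2m+1}\sum_{j=1}^{2m+1}\sup_{B(z,r)}|\nabla^jg|.
$$
By construction, the contribution of $P$ to $\nu_z^t(g)$ is exactly $t\xi_z(P)$. This equals $tr^{2m}\D g(z)$, because $\D$ has order $2m$ and $\D1=0$. The contribution of $H$ vanishes at $t=0$, and its first two derivatives in $t$ are bounded by $C[g]$. Hence
\begin{equation}\label{eq:general}
|\nu_z^t(g)-tr^{2m}\D g(z)|\le C|t|[g],\qquad|\nu_z^t(g)+\nu_z^{-t}(g)|\le Ct^2[g].
\end{equation}
For $g=K(\cdot,y)$, estimate \eqref{eq:Kder} gives $[g]\le Cr^{2m+1}\varrho(z,y)^{-\beta-1}$. This proves \eqref{eq:first} and \eqref{eq:second}.

Now put $\rho=\varrho(z,z')$. By \eqref{eq:general}, if $|\nabla^jg|\le M\rho^{-j}$ on $B(z,r)$ for $1\le j\le2m+1$, then $|\nu_z^t(g)|\le C|t|M(r/\rho)^{2m}$. Apply this to $g=\nabla_y^jK(\cdot,y)$, with $y\in B(z',r)$ and $M=C\rho^{-s-j}$. Then apply it at $z'$ to the function $y\mapsto\nu_z^t(K(\cdot,y))$, with $M=C|t|\rho^{-s}(r/\rho)^{2m}$. The result is \eqref{eq:cross}.
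\end{proof}

\subsection{Comparison of Two Configurations}

Let $X$ and $Z=(X\setminus Y_-)\cup Y_+$ be configurations of finite energy, where $Y_-\subset X$. All unions and sums count multiplicity. Put $Y=Y_+\cup Y_-$ and
$$
U=\sum_{y\in Y_+}K(\cdot,y)-\sum_{y\in Y_-}K(\cdot,y),\qquad
\Lambda(z)=r^\beta\,\D U(z)-C_0\sum_{y\in Y}\Big(\frac r{\varrho(z,y)}\Big)^{\beta+1}.
$$
Given $0<r\le r_0$, $A\ge1$, and $0<\lambda\le1$, we call $z\in\M$ \emph{good} if the following hold.
\begin{itemize}
\item[(a)] Every ball of radius $\kappa r/2$ with center in $B(z,r)$ meets $X$.
\item[(b)] $\sum_{x\in X}(1+\varrho(z,x)/r)^{-\beta-1}\le A$.
\item[(c)] If $s\ge0$, the points of $X$ in $B(z,2r)$ have mutual distances at least $r/A$.
\item[(d)] $Y\cap B(z,2r)=\emptyset$ and $\Lambda(z)\ge\lambda$.
\end{itemize}

\begin{proposition}\label{prop:compare}
If the set of good points has measure at least $\frac12$, then
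$$
\Ex(X)+\Ex(Z)\ge c\,\lambda^q\,r^{-s-d},
$$
where $c,q>0$ depend only on $\M$, $K$, and $A$. If $s\ge0$, then $q=2$.
\end{proposition}

\begin{proof}
In this proof constants may depend on $A$. Let $\mathcal G$ be a maximal $4r$-separated set of good points. Then $|\mathcal G|\ge cr^{-d}$, and the balls $B(z,2r)$, $z\in\mathcal G$, are disjoint.

For each $z\in\mathcal G$, condition (a) lets us select points $x_1,\dots,x_J\in X$ as in Section \ref{sec:moves}. By (d), they also belong to $Z$. Let $t_z>0$ be small numbers, to be chosen below. Let $X^\pm$ be obtained from $X$ by performing all the moves with parameters $\pm t_z$, and let $Z^-$ be obtained from $Z$ by the moves with parameters $-t_z$. Then
$$
E(Z^-)-E(Z)=E(X^-)-E(X)+2\sum_{z\in\mathcal G}\nu_z^{-t_z}(U).
$$
By \eqref{eq:first} and (d), we have $\nu_z^{-t_z}(U)\le-t_zr^{-s}\Lambda(z)\le-\lambda t_zr^{-s}$. Adding the inequalities $\Ex(X)\ge E(X)-E(X^+)$ and $\Ex(Z)\ge E(Z)-E(Z^-)$, we find
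\begin{equation}\label{eq:key}
\Ex(X)+\Ex(Z)\ge2\lambda r^{-s}\sum_{z\in\mathcal G}t_z-\big[E(X^+)+E(X^-)-2E(X)\big].
\end{equation}
The forces within $X$ have cancelled, and only a second difference remains.

To estimate it, put $X_z=X\cap B(z,2r)$ and $X_z^\pm=X^\pm\cap B(z,2r)$. We have
\begin{align*}
E(X^\pm)-E(X)=\sum_z\big[E(X_z^\pm)-E(X_z)\big]&+2\sum_z\sum_{x\in X\setminus X_z}\nu_z^{\pm t_z}\big(K(\cdot,x)\big)\\
&+\sum_{z\ne z'}\iint K\,d\nu_z^{\pm t_z}\,d\nu_{z'}^{\pm t_{z'}}.
\end{align*}
Add the identities for the two signs. By \eqref{eq:second} and (b), the second group of terms contributes at most $Cr^{-s}\sum_zt_z^2$. So does the third group. This follows from \eqref{eq:cross}, the inequality $2t_zt_{z'}\le t_z^2+t_{z'}^2$, the separation of $\mathcal G$, and $\beta+2m>d$. Thus \eqref{eq:key} gives
\begin{equation}\label{eq:key2}
\Ex(X)+\Ex(Z)\ge r^{-s}\sum_{z\in\mathcal G}\big(2\lambda t_z-Ct_z^2-e_z\big),
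\end{equation}
where $e_z:=r^s\big[E(X_z^+)+E(X_z^-)-2E(X_z)\big]$.

By (b), the number of pairs in $X_z$ is at most an integer $A'$ depending only on $A$ and $\beta$. Consider such a pair, at distance $ur$ with $0\leq u\le4$. If $u\ge C_1t_z$, with $C_1$ large, then its distance remains comparable to $ur$ during the moves. By \eqref{eq:Kder}, its contribution to $e_z$ is then at most
\begin{equation}\label{eq:pair}
Ct_z^2\big(u^{-s-2}+u^{-s-1}\big)\le Ct_z^2u^{-s-2}.
\end{equation}

If $s\ge0$, then $u\ge1/A$ by (c). Take $t_z=c_1\lambda$ with $c_1$ small. Then $e_z\le Ct_z^2$, and each term of the sum in \eqref{eq:key2} is at least $c_1\lambda^2$. This proves the proposition with $q=2$.

If $s<0$, then $K\le0$, so every pair contributes at most $Cu^{|s|}$ to $e_z$. Put $\tau_0=c_1\lambda^2$ and $\tau_{l+1}=\tau_l^{8/|s|}$. The intervals
$$
\big(\tau_l^{2/|s|},\ \tau_l^{1/4}\big),\qquad 0\le l\le A',
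$$
are disjoint. Hence one of them contains none of the values $u$ arising from $X_z$. Let $t_z$ be the corresponding $\tau_l$. A pair with $u\le t_z^{2/|s|}$ contributes at most $Ct_z^2$. A pair with $u\ge t_z^{1/4}$ contributes at most $Ct_z^{3/2}$, by \eqref{eq:pair} and $0<s+2<2$. So $e_z\le Ct_z^{3/2}$. For small $c_1$, each term of the sum in \eqref{eq:key2} is therefore at least $\lambda t_z\ge\lambda\tau_{A'}$, which has the form $c\lambda^q$.
\end{proof}

\subsection{Proof of the Theorems}

Put $X=\omega_N$, $Z=\omega_{N+k}$, $Y_-=X\setminus Z$, and $Y_+=Z\setminus X$. In the Riesz case $Y_-=\emptyset$. If $s<d$, set $\ve=k/N$. If $s\ge d$, let $\ve$ be as in Theorem \ref{thm:Riesz}(ii). In both cases $\ve N\le k\le\ve_0N$.

Let $\delta=\ve/60$, and let $\delta_0$ be a small constant fixed below. We may assume that
$$
\Ex(X)+\Ex(Z)\le\tfrac12\min\{\eta(\delta_0),\eta(\delta)\}\,Nh^{-s},
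$$
since otherwise there is nothing to prove; recall that $\eta\equiv1$ for $s<d$. We may also assume that $N$ is as large as the lemmas of Section \ref{sec:distribution} require. Indeed, $N\ge1/\ve_0$, and for $s\ge d$ we may choose $N_0$. Thus these lemmas apply to $X$ and to $Z$.

We use Proposition \ref{prop:compare} with $r=Lh$. The constants $\delta_0$, $L\ge1$, $A$, and $\ve_0<1$ are chosen in this order, independently of $\ve$, and $\ve_0$ is so small that $r\le r_0$.

\smallskip
\noindent\emph{Conditions (a)--(c).} Let $\phi=\min\{1,4\dist(\cdot,X)/(\kappa r)\}$. If (a) fails at $z$, then $\phi=1$ on a ball of radius $\kappa r/4$ inside $B(z,2r)$. Since $\phi$ vanishes on $X$, Fubini's theorem and Lemma \ref{lem:equi} show that the set of such $z$ has measure at most
$$
C\int\phi\,d\sigma\le C\Big(\delta_0+\frac{4R(\delta_0)}{\kappa L}\Big).
$$
Choose $\delta_0$ and then $L$ so that this is at most $\frac1{10}$.

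Since $\beta+1>d$, the sum in (b) has integral at most $CNr^d=CL^d$. So (b) fails on a set of measure at most $CL^d/A$. By Lemma \ref{lem:pairs} with $u=L/A$, condition (c) fails on a set of measure at most $CL^d/\log(A/L)$. Choose $A>2L$ so that both bounds are at most $\frac1{10}$.

It remains to verify (d) outside a set of measure $\frac2{10}$. For $D\ge2$ let $\Omega=\{z:\dist(z,Y)\ge Dr\}$. With a constant $C_2\ge1$,
\begin{equation}\label{eq:Omega}
\sigma(\M\setminus\Omega)\le C_2|Y|D^dr^d=C_2(DL)^d\frac{|Y|}N.
\end{equation}

\smallskip
\noindent\emph{Condition (d) for $\beta=d$.} By Lemma \ref{lem:operator}, $\D U\ge k$ off $Y$. In the Green case this uses $|Y_+|-|Y_-|=k$. Increasing $C_2$ if necessary, we have
$$
\int_\Omega C_0\sum_{y\in Y}\Big(\frac r{\varrho(z,y)}\Big)^{d+1}d\sigma(z)\le\frac{C_2|Y|r^d}D.
$$
Take $D=20C_2|Y|/k$. By Markov's inequality,
$$
\Lambda(z)\ge\frac{kr^d}2\ge\frac k{2N}
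$$
for all $z\in\Omega$ outside a set of measure $\frac1{10}$. With this $D$, the right side of \eqref{eq:Omega} is at most $\frac1{10}$ provided that
$$
|Y|=k+2|Y_-|\le c_2\,k\,(N/k)^{\frac1{d+1}}
$$
for a small constant $c_2$. This holds if $\ve_0$ and the constant $c$ in Theorem \ref{thm:Green} are small enough.

Proposition \ref{prop:compare} with $\lambda=k/(2N)$ now yields \eqref{eq:gap} with $p=q$, and $q=2$ if $s\ge0$. This proves Theorem \ref{thm:Green}. It also proves Theorem \ref{thm:Riesz} when $d-s$ is a positive even integer.

\smallskip
\noindent\emph{Condition (d) for $\beta>d$.} We are in the Riesz case, so $|Y|=k$. Take $D=\max\{2,2C_0\}$. For small $\ve_0$, the right side of \eqref{eq:Omega} is at most $\frac1{10}$. By Lemma \ref{lem:operator}, every $z\in\Omega$ satisfies
$$
\Lambda(z)\ge\frac12\sum_{y\in Y}\Big(\frac r{\varrho(z,y)}\Big)^\beta\ge\frac12\Big(\frac h{\dist(z,Y)}\Big)^\beta .
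$$
We show that most points are not too far from $Y$. Let $\ell=R(\delta)h/\delta$ and $\phi=\min\{1,\dist(\cdot,Y)/\ell\}$. The sums of $\phi$ over $X$ and over $Z$ coincide. Applying Lemma \ref{lem:equi} to both configurations gives
$$
k\int\phi\,d\sigma\le2\delta N+2\delta(N+k)\le6\delta N\le\frac k{10}.
$$
Hence $\dist(z,Y)<\ell$ outside a set of measure $\frac1{10}$, and Proposition \ref{prop:compare} applies with
$$
\lambda=\frac12\Big(\frac\delta{R(\delta)}\Big)^\beta .
$$
For $s\ge d$, this is a positive number depending only on $\ve$, $s$, and $d$, which proves (ii). For $s<d$, it is a constant multiple of a power of $k/N$, which proves (i). \qed

\subsection{Proof of Corollaries \ref{cor:Riesz} and \ref{cor:Green}}

Divide the integers into the windows $[(1+\ve_0)^j,(1+\ve_0)^{j+1})$, and fix $\ve\in(0,\ve_0)$. Call $N$ exceptional if $\Ex(\omega_N)\le\eta N^{1+s/d}$. Let $\eta$ be small in terms of $\ve$, and let $j$ be large. By Theorem \ref{thm:Riesz}, two exceptional indices $N<N+k$ in the $j$-th window satisfy $k<\ve N$. Summing over the windows, the number of exceptional $N\le n$ is at most $C\ve n+O(\log n)$. Choosing $\ve\le\theta/C$ proves the first assertion of Corollary \ref{cor:Riesz}, and the case $\theta=\frac12$ gives \eqref{eq:limsup}.

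In Corollary \ref{cor:Green} we have $|\omega_N\setminus\omega_{N+k}|=O(k)$. After decreasing $\ve_0$, Theorem \ref{thm:Green} applies whenever $k\le\ve_0N$, and the same argument works. On $\S^2$ we have $G=\frac1{2\pi}K_0+\text{const}$, so $\Ex_0=2\pi\Ex_G$. If two indices $N<N+k$ in one window both have excess $O(\log N)$, then $k^2/N=O(\log N)$. Summing over the windows gives the bound $O(\sqrt{n\log n})$. \qed

\section{Proof of Theorem \ref{thm:alg}}\label{sec:alg}

We assemble the configuration from pieces lying in boxes. Among pieces that generate nearly the same potential outside their box, we keep only the one with the least energy. The method combines dynamic programming over separators \cite{LT}, randomly placed cuts \cite{Aro}, multipole expansions \cite{GR}, and the trimming of lists of states \cite{IK}. In this section constants depend on $s$, $d$, and $a$.

\subsection{Discretization}

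There is a configuration with energy at most $\mathcal E_s(N)+\frac14N^{-a}$ whose mutual distances are at least $N^{-C}$. For $s>0$ an optimal configuration has this property, since each term of its energy is at most $\mathcal E_s(N)\le N^C$. For $s<0$ the kernel is H\"older continuous, so it suffices to perturb an optimal configuration slightly.

For $s=0$, take an optimal configuration and restrict $\prod_{l\ne i}\|x-x_l\|^2$ to a great circle through $x_i$ and $x_j$. This is a nonnegative trigonometric polynomial of degree less than $N$, which is maximal at $x_i$ and vanishes at $x_j$. Bernstein's inequality gives $\varrho(x_i,x_j)\ge1/N$.

Let $\mu=2^{-\lceil C_3\log N\rceil}$, with $C_3$ large. All dyadic cubes below are half-open cubes in $\R^{d+1}$, and those of side $\mu$ are called \emph{cells}. Map $\mu\mathbb Z^d\cap[-1,1]^d$ to the sphere by the inverse stereographic projections from both poles. Keep one of the resulting points in each cell that contains any. We obtain a $C\mu$-dense set $\Gamma\subset\S^d$ of rational points with $O(\log N)$ bits each.

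On pairs at distance at least $N^{-C}$, the kernel has a Lipschitz constant that is polynomial in $N$. Hence, if $C_3$ is large enough, rounding produces an $N$-point set $\omega^\circ\subset\Gamma$ with
\begin{equation}\label{eq:round}
E_s(\omega^\circ)\le\mathcal E_s(N)+\tfrac12N^{-a}.
\end{equation}

\subsection{Boxes and Footprints}

A \emph{box} is a nonempty product of half-open intervals with endpoints in $\mu\mathbb Z\cap[-2,2]$. There are at most $N^C$ boxes. A \emph{splitting} divides a box into two boxes by a hyperplane orthogonal to a coordinate axis.

For a cube $Q$, let $Q^*$ be the concentric closed cube that is $10(d+1)$ times as large. For a box $B$ and $x\in B$, let $Q_B(x)$ be the largest dyadic cube $Q\ni x$ of side at least $\mu$ with $Q^*\subset B$. If there is no such cube, let $Q_B(x)$ be the cell containing $x$. These cubes form a partition of $B$. The \emph{footprint} of a set $\omega\subset\Gamma\cap B$ is
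$$
\mathcal F_B(\omega):=\{Q_B(x):x\in\omega\}.
$$
If $B\subset B'$, then $Q_B(x)\subset Q_{B'}(x)$. Consequently,
\begin{equation}\label{eq:inherit}
\mathcal F_B(\omega)\ \text{ determines }\ \mathcal F_{B'}(\omega).
\end{equation}

\begin{lemma}\label{lem:tree}
There is a constant $C_4$ with the following property. For every $N$-point set $\omega\subset\Gamma$, the box $[-2,2)^{d+1}$ can be split recursively into cells so that every box $B$ of the resulting binary tree satisfies
$$
|\mathcal F_B(\omega\cap B)|\le W:=\lceil C_4N^{1-1/d}\rceil .
$$
\end{lemma}

\begin{proof}
Let $\widehat Q$ denote the dyadic parent of $Q$. Suppose that we have reached a box $B$ whose longest side has length $\ell\ge2\mu$. Consider the $\ell/\mu-1$ hyperplanes that split this side. The \emph{cost} of such a hyperplane $H$ is the number of dyadic cubes $Q$, with side in $[\mu,\ell]$, that meet $\omega\cap B$ and satisfy $\widehat Q^{\,*}\cap H\ne\emptyset$.

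Since $\omega\subset\S^d$, at most $\min\{N,C(\ell/r)^d\}$ dyadic cubes of side $r$ meet $\omega\cap B$. Each of them is counted for a proportion at most $Cr/\ell$ of the hyperplanes. As $d\ge2$, the average cost is at most
$$
C\sum_{r\text{ dyadic}}\min\Big\{\frac{Nr}\ell,\Big(\frac\ell r\Big)^{d-1}\Big\}\le CN^{1-1/d}.
$$
We split $B$ by a hyperplane of least cost and continue.

Now let $B$ be any box of the tree and $Q\in\mathcal F_B(\omega\cap B)$. By the definition of $Q_B$, we have $\widehat Q^{\,*}\not\subset B$. So $\widehat Q^{\,*}$ meets the hyperplane containing one of the $2(d+1)$ faces of $B$. If this hyperplane was used to split an ancestor of $B$, then $Q$ is counted in its cost. Otherwise it bounds $[-2,2)^{d+1}$ and has distance $1$ from the sphere. In that case $Q$ has side at least $c$, and there are $O(1)$ such cubes. Summing over the faces proves the lemma.
\end{proof}

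\subsection{Labels}

A tree as in Lemma \ref{lem:tree} has fewer than $M:=2(4/\mu)^{d+1}$ boxes. Put $\zeta=N^{-a}/(8NM)$, so that $\zeta\ge N^{-C}$.

For a cube $Q$, let $c_Q$ be its center and $r_Q$ its side. Let $n=\lceil C_5\log N\rceil$, and let $C_6$ be a large integer. The \emph{label} of $\omega\subset\Gamma\cap B$ consists of $\mathcal F_B(\omega)$, the cardinality $|\omega|$, and the moments
$$
\sum_{x\in\omega\cap Q}\Big(\frac{x-c_Q}{r_Q}\Big)^\alpha,\qquad Q\in\mathcal F_B(\omega),\quad\alpha\in\mathbb N_0^{d+1},\quad|\alpha|\le n,
$$
rounded down to multiples of $N^{-C_6}$. If $|\omega|\leq N$, each moment lies in $[-N,N]$. Hence the sets with $|\omega|\le N$ and $|\mathcal F_B(\omega)|\le W$ have at most
\begin{equation}\label{eq:labels}
\big(N^C\big)^{W(n+1)^{d+1}}\le\exp\big(CN^{1-1/d}(\log N)^{d+2}\big)
\end{equation}
different labels.

\begin{lemma}\label{lem:label}
The constants $C_5,C_6$ can be chosen so that the following holds. If $\omega,\omega'\subset\Gamma\cap B$ have at most $N$ points and the same label, then
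$$
\Big|\sum_{x\in\omega}K_s(x,y)-\sum_{x\in\omega'}K_s(x,y)\Big|\le\zeta\qquad\text{for all }y\in\Gamma\setminus B.
$$
\end{lemma}

\begin{proof}
Let $Q$ belong to the common footprint. If $Q$ is a cell, then $\omega\cap Q=\omega'\cap Q$, because $Q$ contains only one point of $\Gamma$.

Otherwise $y\notin Q^*$, so $\|c_Q-y\|\ge5(d+1)r_Q$. For $v$ in the closed unit polydisc of $\mathbb C^{d+1}$, it follows that
$$
\sum_{i=1}^{d+1}(c_{Q,i}+r_Qv_i-y_i)^2=\|c_Q-y\|^2\big(1+e(v)\big),\qquad|e(v)|\le\tfrac12 .
$$
Thus $v\mapsto K_s(c_Q+r_Qv,y)$ extends holomorphically to this polydisc. Since $\mu\le\|c_Q-y\|\le C$, the extension is bounded by $N^C$, and so are its Taylor coefficients. Points of $Q$ correspond to $|v_i|\le\frac12$, where the terms of degree greater than $n$ sum to at most $N^C(3/4)^n$.

Summing over $Q$, the difference in the statement is at most
$$
N^C\big((3/4)^n+(n+1)^{d+1}N^{-C_6}\big),
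$$
with $C$ independent of $C_5$ and $C_6$. This is at most $\zeta$ if we choose first $C_5$ and then $C_6$ large.
\end{proof}

\subsection{The Algorithm}

For every box $B$, in order of increasing volume, we compute a list $\mathcal L_B$ of subsets of $\Gamma\cap B$. If $B$ is a cell, $\mathcal L_B$ consists of all such subsets, of which there are at most two. Otherwise we proceed as follows.
\begin{enumerate}
\item For every splitting $B=B_1\cup B_2$, form all unions of a member of $\mathcal L_{B_1}$ and a member of $\mathcal L_{B_2}$. Such a union $\omega$ is a \emph{candidate} if $|\omega|\le N$ and $|\mathcal F_B(\omega)|\le W$.
\item Compute the label of each candidate exactly, and its energy with error at most $\zeta$.
\item For each label that occurs, put into $\mathcal L_B$ one candidate with the least computed energy.
\end{enumerate}
The output is an $N$-point member of the list for $[-2,2)^{d+1}$ with the least computed energy.

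The length of each list is bounded by \eqref{eq:labels}. There are at most $N^C$ boxes and splittings, and each union is processed in time $N^C$. This gives the running time stated in Theorem \ref{thm:alg}.

To prove correctness, take the tree given by Lemma \ref{lem:tree} for the set $\omega^\circ$ in \eqref{eq:round}. The algorithm does not need to know this tree, since it tries all splittings. Starting from $\omega=\omega^\circ$, we visit the boxes of the tree, children before parents. At each visit we modify $\omega$ inside the current box $B$ so that $\omega\cap B\in\mathcal L_B$, without changing $|\omega\cap B|$ or $\mathcal F_B(\omega\cap B)$.

At a cell nothing needs to be done. At any other box $B$, the parts of $\omega$ in the two children already belong to their lists. By \eqref{eq:inherit}, the earlier modifications have not changed $\mathcal F_B(\omega\cap B)$, which therefore has at most $W$ elements. So $\omega\cap B$ is a candidate, and we replace it by the member of $\mathcal L_B$ with the same label. This increases the energy inside $B$ by at most $2\zeta$. By Lemma \ref{lem:label}, it increases the interaction with $\omega\setminus B$ by at most $2N\zeta$.

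After at most $M-1$ replacements, $\omega$ is an $N$-point member of the final list. The choice of the output loses at most another $2\zeta$. Hence the output $\omega_N$ satisfies
$$
E_s(\omega_N)\le E_s(\omega^\circ)+4NM\zeta\le\mathcal E_s(N)+N^{-a}.
$$
\qed

\end{document}
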